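\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Non-Stationary Chaos outside a Parameter Set of Finite Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaizoji's two-dimensional map is proved to generate an upward trend with chaotic first differences, from almost every initial condition, for all values of the bifurcation parameter outside a set of finite Lebesgue measure. The non-chaotic parameters larger than $A$ have measure of exact order $1/A$. For the Ricker map, a boundary case of the model, the exact order is $e^{-A}/A$. We also find the leading asymptotics of the trend, the Lyapunov exponent and the laminar duration. After rescaling, the step-wise time series converges to an explicit pure-jump L\'evy process.
\end{abstract}

\maketitle

Chaos in iterated maps became widely known through May's population models [1], among them the Ricker map $N\mapsto Ne^{\alpha(1-N)}$, and through the period-three theorem of Li and Yorke [2]. That theorem says nothing about typical initial conditions. Chaos visible from almost every initial condition was obtained by Jakobson [3], and by Benedicks and Carleson [4], for a set of quadratic parameters of positive measure. Thunberg [5] gave the corresponding result for the Ricker map. For certain circle maps with a large amplitude, the proportion of chaotic parameters is known to tend to one [3,6]. In 2010 Kaizoji [7] proposed a two-dimensional map with non-stationary output. His simulations show a rising series with chaotic differences, which becomes step-wise and intermittent as a parameter $\alpha$ grows. The evidence in [7] is numerical, and the results above do not tell how much of the parameter axis is chaotic for this map.

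In this letter we prove that the non-chaotic parameters have finite total measure, and we find the exact order of their tail. The proof covers the Ricker map as well, and so strengthens the positive-measure theorem of [5]. We then determine the limiting law of the step-wise regime. We borrow bound periods from [4], distortion scales from [6,8], and the use of a summability condition from [9]. Our count of parameter intervals imitates the growth lemma for billiards [10]. The invariant density is constructed by the method of [11], applied to an induced map as in [12].

The model is
\begin{align}
x(t+1)-x(t)&=\alpha\,[e^{y(t)-x(t)}-1],\tag{1}\\
y(t+1)-y(t)&=\beta\,[x(t)-y(t)],\tag{2}
\end{align}
with $\alpha>0$. We fix $0\le\beta<1$ and put $b=1-\beta$ and $\lambda=-\ln b$. The gap $z=y-x$ obeys $z\mapsto bz-\alpha(e^z-1)$. Thus $N=e^z$ follows the gamma-Ricker map $N\mapsto N^be^{\alpha(1-N)}$, whose stability was studied by Liz [13]. For $\beta=0$ it is the Ricker map. The shifted variable $w=z+\ln(\alpha/b)$ is iterated by
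\begin{equation}
f(w)=f_a(w)=a-b(e^w-1-w),\qquad a=\alpha-b+\beta\ln(\alpha/b).\tag{3}
\end{equation}
Since $\Delta x(t)=x(t+1)-x(t)=be^{w(t)}-\alpha$, the first return map of $\Delta x$ is conjugate to $f$. We write $w_t=f^t(w)$.

We call $\alpha$ \emph{chaotic} if $f$ has an absolutely continuous invariant probability measure $\mu$ of compact support with two properties. First, $\chi=\int\ln|f'|\,d\mu>0$. Second, for Lebesgue almost every $w$, the time averages of all continuous functions and of $\ln|f'|$ converge to their $\mu$-integrals. In that case, for almost every $(x(0),y(0))$, both $x(t)/t$ and $y(t)/t$ tend to one number $v$. Equations (1) and (2) give $v=\alpha\int(e^z-1)\,d\mu=-\beta\int z\,d\mu$, whence
\begin{equation}
v=\frac{\alpha\beta}{\alpha+\beta}\int(e^z-1-z)\,d\mu .\tag{4}
\end{equation}
So for $\beta>0$ every chaotic parameter produces a strictly upward trend.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\mathcal N$ be the set of non-chaotic $\alpha>0$. Then $\mathcal N$ has finite outer Lebesgue measure. For all large $A$,
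\[
|\mathcal N\cap[A,\infty)|\asymp\frac1A\quad(0<\beta<1),\qquad
|\mathcal N\cap[A,\infty)|\asymp\frac{e^{-A}}{A}\quad(\beta=0).
\]}

Here and below $c$ and $C$ are positive constants depending only on $\beta$, and $X\asymp Y$ means $cY\le X\le CY$. We take $A$ large and $a\in[A,A+1]$.

We begin with a single burst and the laminar phase that follows it. Put
\[
W=[-A/2,\,A+1],\qquad W'=[-2A/3,\,A+1],\qquad g(w)=\min(|e^w-1|,K),
\]
where $K=A$ if $\beta>0$ and $K=e^A$ if $\beta=0$. A point of $W'$ is \emph{fast} if $e^w\ge A/8$, and \emph{slow} otherwise. From (3), $f\le a$ and
\begin{equation}
f(w)\ge w+A\quad(w\le0),\qquad f(w)\ge A/5\quad(w\text{ slow}).\tag{5}
\end{equation}
Thus every orbit enters $W$, and the image of a slow point is fast. Let $r(w)$ be the first $t\ge1$ with $w_t\in W$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $0\ne w\in W'$, $r=r(w)$ and $g=g(w)$. Then
\begin{gather}
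|Df^r(w)|\asymp g,\qquad \sum_{t=1}^r\frac1{|Df^t(w)|}\le\frac{C}{\min(g,A)},\tag{6}\\
cg\le|Df^t(w)|\le Cg\,|w_t|/A\qquad(1\le t<r).\tag{7}
\end{gather}
If $w$ is fast, then
\begin{equation}
r=\frac{w-\ln A}{\lambda}+O(1)\quad(\beta>0),\qquad r\asymp\frac{e^w}{A}\quad(\beta=0).\tag{8}
\end{equation}}

\emph{Proof.} If $r=1$, then $e^w\le CA$, and everything follows from $f'(w)=b(1-e^w)$. If $r>1$, then $w$ is fast. By (5), the points $w_1,\dots,w_{r-1}$ lie below $-A/2$ and increase in steps of at least $A$. Hence
\[
|Df^t(w)|=b^t(e^w-1)\,(1+O(e^{-A/2}))\qquad(1\le t\le r).
\]
For $\beta=0$ we have $w_1=a+1+w-e^w$, and the later steps are $\asymp A$. This gives (8), and then (6) and (7). For $\beta>0$ put $p=(a+b)/\beta$. The identity $p-f(w)=b(p-w+e^w)$ gives
\begin{equation}
p-w_t=b^t(p-w+e^w)\,(1+O(e^{-A/2}))\qquad(1\le t\le r).\tag{9}
\end{equation}
So $|Df^t(w)|\asymp b^te^w\asymp p-w_t$. The last quantity is $\asymp|w_t|$ for $t<r$ and $\asymp A$ for $t=r$. The claims follow. $\square$

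\medskip
To control distortion, let $\nu(w)=1+1/|w|$ for $w\ge-1$ and $\nu(w)=2/w^4$ for $w\le-1$. Then $|f''/f'|\le C\nu$. Define
\[
\Lambda_n(w)=\sum_{0\le t<n}\nu(w_t)|Df^t(w)|+\max_{0\le t<n}\frac{|Df^t(w)|}{|w_t|},\qquad
B_n(w)=\sum_{0\le t<n}\Big(\frac{\nu(w_t)}{|Df^t(w)|}\Big)^{1/3}.
\]
The chain rule gives $|D^2f^n/Df^n|\le C\Lambda_n$ and
\[
\Lambda_{n+m}(w)\le\Lambda_n(w)+|Df^n(w)|\Lambda_m(w_n),\qquad
B_{n+m}(w)=B_n(w)+|Df^n(w)|^{-1/3}B_m(w_n).
\]
In Lemma 1 we have $\sum_{1\le t<r}|w_t|^{-4/3}\le C$. Therefore (7) yields
\begin{equation}
\Lambda_r(w)\le C\Big(1+\frac1{|w|}+\frac{g(w)}A\Big),\qquad B_r(w)\le C\Big(1+\frac1{|w|}\Big)^{1/3},\tag{10}
\end{equation}
and the terms of $B_r$ with $t\ge1$ add up to at most $Cg^{-1/3}$.

For the critical orbit $\gamma_t=f_a^t(0)$, which starts at $\gamma_1=a$, we write
\[
D_t=|Df^{t-1}(a)|,\quad L_n=\Lambda_{n-1}(a),\quad \sigma_t=\Big(\frac{\nu(\gamma_t)}{D_t}\Big)^{1/3},\quad S_n=\sum_{2\le t<n}\sigma_t ,
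\]
with $L_1=0$.

\medskip\noindent\textbf{Lemma 2.} \emph{There is $\varepsilon\in(0,1/20)$ with the following properties.}

(i) \emph{If $|w'-w|\Lambda_n(w)\le\varepsilon$, then $Df^t(w')/Df^t(w)\in[\frac12,2]$ for $t\le n$, and $|w'_t-w_t|\le\frac14\min(|w_t|,1/\nu(w_t))$ for $t<n$.}

(ii) \emph{If $\sum_{t=2}^n1/D_t(a)\le\frac14$ and $|a'-a|L_n(a)\le\varepsilon$, then the same conclusions hold for $D_t$ $(t\le n)$ and $\gamma_t$ $(t<n)$ at the two parameters. Moreover $\frac12D_t\le|d\gamma_t/da|\le\frac32D_t$ at $a'$, for $t\le n$.}

\emph{Proof.} (i) Suppose that the derivative bounds hold up to time $t<n$ at all points between $w$ and $w'$. Then for $i\le t$,
\[
|w_i'-w_i|\le2|Df^i(w)|\,|w'-w|\le2\varepsilon\min(|w_i|,1/\nu(w_i)).
\]
So $\nu\asymp\nu(w_i)$ between $w_i$ and $w_i'$, and
\[
\Big|\ln\frac{Df^{t+1}(w')}{Df^{t+1}(w)}\Big|\le C\sum_{i\le t}\nu(w_i)|w_i'-w_i|\le C\varepsilon\le\ln2 .
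\]
This closes the induction.

(ii) The function $f'$ does not depend on $a$, and
\[
\frac{d\gamma_t}{da}=Df^{t-1}(a)\sum_{i=0}^{t-1}\frac1{Df^i(a)} .
\]
Under the induction hypothesis this sum lies in $[\frac12,\frac32]$ at all intermediate parameters. The same induction therefore applies, with $3\varepsilon$ in place of $2\varepsilon$. $\square$

\medskip
In both parts, $\nu$ takes comparable values at corresponding points before time $n$. So does $g$, at points $\ge-1$.

Call $t\ge1$ \emph{high} if $\gamma_t\ge-1$. Let $t<t'$ be consecutive high times, with $\gamma_t\neq0$. By (5), $t'-t$ is $r(\gamma_t)$ or $r(\gamma_t)+1$, and the possible extra step has derivative $\asymp1$. Lemma 1 gives
\begin{equation}
D_{t'}\asymp D_t\,g(\gamma_t),\qquad D_i\le C|\gamma_i|D_{t'}\quad(t<i<t').\tag{11}
\end{equation}
It also shows that $\sum_{t<i\le t'}1/D_i$ is at most $C\sigma_t^3$, and at most $C/A$ if $t=1$. Since $\sum_{t<i<t'}|\gamma_i|^{-3}\le C$, we obtain, for high $k$ and any $n$,
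\begin{equation}
L_{k+1}\le C\sum_{t\le k,\ t\text{ high}}\nu(\gamma_t)D_t,\qquad \sum_{t=2}^n\frac1{D_t}\le\frac CA+CS_n^3 .\tag{12}
\end{equation}

We now give each point a time $\tau$ after which its orbit has expanded. Let $\eta$ and $s_0$ be small constants, fixed in the next proof. A point $w\in W'$ is \emph{far} if $|w|>\eta$, and \emph{close} if $0<|w|\le\eta$. For far $w$, put $k=0$ if $w$ is fast and $k=1$ if it is slow. For close $w$, let $j=j(w)$ be the first high time $t\ge2$ with
\[
|w|\,D_t\,\sigma_t>1,
\]
and let $k$ be the preceding high time. In all cases put $\tau=k+r(w_k)$ and $G=|Df^\tau(w)|$, so that $w_\tau\in W$.

\medskip\noindent\textbf{Lemma 3.} \emph{If $w$ is far, then
\[
G\ge cA,\qquad\Lambda_\tau(w)\le CG/A,\qquad B_\tau(w)\le C.
\]
If $w$ is close, $j$ exists and $S_j\le s_0$, then $w_t$ has the sign of $\gamma_t$ for $1\le t\le k$, and
\[
G\asymp|w|D_j>1/\sigma_j,\qquad\Lambda_\tau(w)\le C\big(1/|w|+G/A\big),\qquad B_\tau(w)\le C|w|^{-1/3}.
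\]}

\emph{Proof.} The far case follows from (6) and (10), applied to $w$ if it is fast and to $f(w)$ if it is slow.

Let $w$ be close and $d=|w|$. At high times $2\le t\le k$ we have $dD_t\sigma_t\le1$, so
\[
d^2\nu(\gamma_t)D_t=d^2D_t^2\sigma_t^3\le\sigma_t .
\]
By (12), $d^2L_{k+1}\le C(\eta^2+s_0)$. We fix $\eta$ and $s_0$ in $(0,1)$ so that this is at most $\varepsilon$. Since $|f(w)-a|\le d^2$, Lemma 2(i) compares $w_t$ with $\gamma_t$ for $1\le t\le k$. In particular $|Df^t(w)|\asymp dD_t$ for these $t$, $w_k\in W'$, and $g(w_k)\asymp g(\gamma_k)$. By (6) and (11),
\[
G\asymp dD_k\,g(\gamma_k)\asymp dD_j .
\]
Applying (10) to $w_k$, we get
\[
\Lambda_\tau(w)\le C(1/d+dL_{k+1}+G/A),\qquad B_\tau(w)\le Cd^{-1/3}(1+S_j).
\]
As $dL_{k+1}\le\varepsilon/d$, the lemma follows. $\square$

\medskip
The main step is to show that the whole series $S_\infty$ is small for most parameters.

\medskip\noindent\textbf{Proposition 1.} \emph{There is $M_0$ such that, for $M_0\le M\le A$, we have $S_\infty(a)\le CM^{-1/3}$ for all $a\in[A,A+1)$ outside a set of measure at most $CM/(AK)$.}

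\emph{Proof.} We construct generations $m=0,1,\dots$ of \emph{pieces}. A piece is a half-open dyadic subinterval $\omega$ of $[A,A+1)$ together with a time $n\ge2$. Pieces of one generation are disjoint. Writing $D(\omega)=\inf_\omega D_n$, we require the following.

(a) $\gamma_n(\omega)\subset W'$, and $\frac12D_n\le|d\gamma_n/da|\le\frac32D_n$ on $\omega$. In particular $\gamma_n$ is monotone on $\omega$.

(b) Each $D_t$ $(t\le n)$ and each $\nu(\gamma_t)$ $(t<n)$ varies by at most a factor $C$ on $\omega$, and $|\omega|L_n\le C$.

(c) $D(\omega)\ge cK4^m$, and $S_n\le CM^{-1/3}$ on $\omega$.

\emph{Construction.} Let $(\omega,n)$ be a piece of generation $m$. We \emph{reject} $a\in\omega$ if
\[
|\gamma_n(a)|\,D_n(a)<M2^m .
\]
For any other $a\in\omega$, put $w=\gamma_n(a)$. If $w$ is close, then $n$ is high, $\sigma_n\le(2/M)^{1/3}$, and $|w|D_n\sigma_n\ge(|w|D_n)^{2/3}>1$. So $j\le n$ and $\sigma_j\le CM^{-1/3}$. Lemma 3 thus applies whether $w$ is close or far. With $n'=n+\tau(w)$, it gives
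\begin{equation}
G=\frac{D_{n'}}{D_n}\ge cM^{1/3},\qquad S_{n'}-S_n=D_n^{-1/3}B_\tau(w)\le C(M2^m)^{-1/3}.\tag{13}
\end{equation}
In the far case we have used $D_n\ge cK4^m\ge cM2^m$.

Put $Q(a)=L_{n'}+D_{n'}/A$. The children of $\omega$ are the maximal dyadic intervals $\omega'\subset\omega$ that contain a non-rejected $a'$ with $|\omega'|Q(a')\le\varepsilon$. For each child we fix one such $a'$ and use its time $n'$. The children cover all non-rejected parameters of $\omega$.

By (12) and (13), Lemma 2(ii) applies at $a'$ up to time $n'$. It gives (a) and (b) for $\omega'$, with constants independent of $m$. For the inclusion in (a), note that $\gamma_{n'}(a')\in W$ and that $\gamma_{n'}$ varies by at most $3\varepsilon A$ on $\omega'$. Lemma 2 also extends (13) to all of $\omega'$, at the cost of a fixed factor. Hence $D(\omega')\ge4D(\omega)$ if $M_0$ is large. The increments of $S$ are summable over $m$, so (c) persists.

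Generation $0$ comes from the same construction, applied to $[A,A+1)$ with $n=1$ and no rejection. Here $w=a$ is fast, $G\asymp K$, and $S_{n'}\le CK^{-1/3}$.

\emph{Counting.} We claim that
\begin{equation}
\sum_{\omega'}\frac1{D(\omega')}\le\frac{CM^{-1/3}}{D(\omega)}+\frac{C|\omega|}{A},\tag{14}
\end{equation}
the sum being over the children of $\omega$. If $\omega$ is its own child, this follows from (13). Otherwise maximality gives $2|\omega'|Q(a')>\varepsilon$ for every child. Since $L_{n'}\le L_n+D_n\Lambda_\tau(w)$, Lemma 3 yields
\[
\frac1{D(\omega')}\le C|\omega'|\,\frac{Q(a')}{D_{n'}(a')}\le C|\omega'|\Big(\frac{L_n}{D_nG}+\frac1A+\frac{\mathbf 1_{\rm close}}{w^2D_j}\Big),
\]
with everything on the right evaluated at $a'$. By (b) and (13), the first two terms sum to at most the right side of (14).

For the third term, fix $a_0\in\omega$ and group the children with close $w$ according to $j$. The images $\gamma_n(\omega')$ are disjoint, have length $\asymp|\omega'|D(\omega)$, and consist of points $u$ with $|u|\asymp|w|$. If $j<n$, these points satisfy $|u|\ge c/(D_j\sigma_j)(a_0)$, by (b). The group therefore contributes at most
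\[
\frac{C}{D(\omega)}\int_{|u|\ge c/(D_j\sigma_j)(a_0)}\frac{du}{u^2D_j(a_0)}\le\frac{C\sigma_j(a_0)}{D(\omega)} .
\]
If $j=n$, then $|u|\ge cM/D(\omega)$, and the contribution is at most $C/(MD(\omega))$. Summing over $j$ and using (c) proves (14).

Let $Z_m$ be the sum of $1/D(\omega)$ over generation $m$. The same count gives $Z_0\le C/K+C/A\le C/A$. For large $M_0$, (14) gives $Z_{m+1}\le Z_m/2+C/A$. Hence $Z_m\le C/A$ for all $m$.

By (a), the rejected part of $\omega$ has measure at most $4M2^m/D(\omega)^2$. The total rejected measure is therefore at most
\[
\sum_{m\ge0}\frac{4M2^mZ_m}{cK4^m}\le\frac{CM}{AK}.
\]
Every other parameter lies in a piece of each generation, and (c) bounds its $S_\infty$. $\square$

\medskip\noindent\textbf{Proposition 2.} \emph{There is $s_1>0$ such that, for large $A$, every $a\in[A,A+1]$ with $s:=S_\infty(a)\le s_1$ corresponds to a chaotic $\alpha$.}

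\emph{Proof.} At high times $D_t\sigma_t\ge\sigma_t^{-2}\to\infty$. So $j(w)$ exists for every close $w$, and $F(w)=f^{\tau(w)}(w)$ maps $W\setminus\{0\}$ into $W$. At high times $2\le t\le k$ we have $\sigma_t^2=\nu(\gamma_t)/(D_t\sigma_t)\ge|w|$. Hence, for close $w$,
\begin{equation}
\#\{2\le t\le k:\ t\text{ high}\}\le s|w|^{-1/2},\qquad\tau(w)\le CR\,|w|^{-1/2},\tag{15}
\end{equation}
where $R=\max_{W'}r$. Thus $\tau$ is integrable on $W$.

Divide $W\setminus\{0\}$ into \emph{cells}: the fast interval, the two slow far intervals, and the intervals of close points with given sign and given $j$. On a cell, $k$ is constant, $f^k$ is monotone, and $w_k$ has constant sign. The level sets of $r(w_k)$ in a cell are the \emph{branches} of $F$.

The interval $Y=[-A/2,f(-A/2))$ has length at least $A$, and it is a fundamental domain for the increasing branch of $f$. For $n\ge2$, the set $\{w>0:r(w)=n\}$ is an interval that $f^n$ maps monotonically onto $Y$. Also $r=1$ on the negative points of $W'$. So in each cell all branches except the first and the last are \emph{full}, that is, mapped by $F$ onto $Y$.

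Let $\mathcal L$ be the transfer operator of $F$. Let $\varphi\ge0$ vanish outside $W$ and have bounded variation on the line. Then $\sup\varphi\le\operatorname{Var}\varphi$, and, summing over branches $P$,
\[
\operatorname{Var}\mathcal L\varphi\le\sum_P\Big(3\operatorname{Var}_P\frac{\varphi}{|F'|}+2\inf_P\frac\varphi{|F'|}\Big).
\]
Lemma 3 gives
\[
\frac1{|F'|}\le C\Big(s+\frac1A\Big),\qquad\Big|\Big(\frac1{F'}\Big)'\Big|\le\frac CA+\frac{C\,\mathbf 1_{\rm close}}{w^2D_j}.
\]
The integral of $1/(w^2D_j)$ over a cell with index $j$ is at most $\sigma_j$, because $|w|>1/(D_j\sigma_j)$ there. On a full branch the infimum is at most $A^{-1}\int_P\varphi$. On any other branch it is at most $C\sup\varphi/A$ or $C\sigma_j\sup\varphi$, according as the cell is far or close. Altogether,
\begin{equation}
\operatorname{Var}\mathcal L\varphi\le C\Big(s+\frac1A\Big)\operatorname{Var}\varphi+\frac CA\int\varphi .\tag{16}
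\end{equation}

Let $\mathcal K$ be the set of probability densities on $W$ with variation at most $C_1/A$, where $C_1$ is a large constant. It is convex and compact in $L^1$. For small $s_1$, (16) shows that $\mathcal L\mathcal K\subset\mathcal K$ and that the iterates of every density approach $\mathcal K$ in $L^1$. So Ces\`aro averages accumulate on invariant densities, and all invariant densities lie in $\mathcal K$.

A far branch has length at most $C$, and it has bounded distortion because $|F''/F'|\le C|F'|/A$. The full far branches cover all of $W$ except a set of length at most $C$. Hence, for $\varphi\in\mathcal K$,
\[
\mathcal L\varphi\ge\frac cA\sum_{P\text{ full, far}}|P|\inf_P\varphi\ge\frac{c}{2A}\qquad\text{on }Y.
\]
If there were two invariant densities, the positive and negative parts of their difference would be invariant and disjointly supported. This contradicts the last bound. So the invariant density $\varrho$ is unique, hence ergodic.

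With $T=\int\tau\varrho<\infty$, the measure
\[
\mu=T^{-1}\sum_{t\ge0}f^t_*(\mathbf 1_{\tau>t}\,\varrho\,dw)
\]
is an absolutely continuous ergodic invariant probability for $f$, of compact support. As $\ln|f'|$ is bounded above on this support, $\chi=T^{-1}\int\ln|F'|\,\varrho>0$.

The points of $W$ whose time averages do not converge to the $\mu$-integrals form a $\varrho$-null set, forward invariant under $F$ up to a countable set. Suppose that it had positive Lebesgue measure. The Ces\`aro averages under $\mathcal L$ of its normalized indicator would be carried by it and would converge to $\varrho$, which is impossible. Every orbit enters $W$, and $f$ is nonsingular, so the proposition follows. $\square$

\medskip
\emph{Proof of Theorem 1.} Take for $M$ a large constant. By Propositions 1 and 2, the non-chaotic $a\in[A,A+1)$ have measure at most $C/(AK)$. Sum over unit intervals. Since $da/d\alpha\to1$, and $a=\alpha-1$ when $\beta=0$, this gives both upper bounds.

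The lower bounds come from periodic windows. Let $n(a)$ be the first $t\ge2$ with $\gamma_t(a)\ge0$. By (5) and (8), $n(a)\asymp a$ if $\beta>0$, and $n(a)\asymp e^a/a$ if $\beta=0$. For large $n$, let $a_n$ be the largest parameter with $n(a)\le n$. It exists because this condition is closed. Put $t=n(a_n)$. Maximality forces $\gamma_t(a_n)=0$. Then $\gamma_{t+1}>0$ at nearby parameters, and maximality forces $t=n$.

Apply the lemmas with $A=a_n-\frac12$. By (5), $n=1+r(a_n)$. So $D_n\asymp K$, $L_n\le CK/A$ and $\sum_{t=2}^n1/D_t\le C/A$. Let $\delta$ be a small constant and $|a-a_n|\le\delta^2/K^2$. Lemma 2 gives
\[
|f_a^n(0)|\le C\delta^2/K,\qquad|Df_a^n(w)|\le C\delta\le\tfrac12\quad(|w|\le\delta/K).
\]
Thus $f_a^n$ contracts $[-\delta/K,\delta/K]$ into itself. There is an attracting cycle, and the parameter is not chaotic.

Different $n$ give disjoint windows, because throughout the window $n$ is the first high time after $1$. The widths are $\asymp n^{-2}$ if $\beta>0$, and $\asymp(n\ln n)^{-2}$ if $\beta=0$. To bound $|\mathcal N\cap[A,\infty)|$ from below, sum these over $n\ge CA$ and over $n\ge Ce^A/A$ respectively. The sums are at least $c/A$ and $ce^{-A}/A$. $\square$

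\medskip
We turn to the step-wise regime, and assume from now on that $\beta>0$. Let $\ell$ be the mean time between rises of $x$, that is, the reciprocal of $\mu\{\Delta x>0\}$. It measures the duration of the laminar phases. Put
\[
\kappa=\frac{\beta^2\lambda}{\lambda-\beta}.
\]

\noindent\textbf{Theorem 2.} \emph{There is a set $E\supset\mathcal N$ of finite measure such that, as $\alpha\to\infty$ outside $E$,
\[
v\sim\kappa\,\Gamma(1-\beta)\,\alpha^{\beta-2}e^{\alpha},\qquad
\ell\sim\frac{\lambda-\beta}{\beta\lambda^2}\,\alpha,\qquad
\chi\sim\frac{\beta\lambda^2}{\lambda-\beta}\,\frac{\ln\alpha}{\alpha}.
\]
If $y(0)-x(0)$ is uniformly distributed on $[0,\alpha/2]$, then in the same limit the process
\[
\alpha^{-\beta}e^{-\alpha}\,\big[x(\lfloor\alpha^2\theta\rfloor)-x(0)\big],\qquad\theta\ge0,
\]
converges in finite-dimensional distributions to the increasing pure-jump L\'evy process $X$ with
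\[
\mathbb E\,e^{-qX(\theta)}=e^{-\theta\Psi(q)},\qquad
\Psi(q)=\kappa\int_{-\infty}^{\infty}\Big[1-\exp\big(-q\,e^{(1-\beta)u-e^u}\big)\Big]du .
\]}

\emph{Proof.} For each large integer $A$, remove the exceptional set of Proposition 1 with $M=\ln A$. Also remove a bounded initial interval. The removed measure is finite because $\sum A^{-2}\ln A<\infty$. On the remaining parameters $s\to0$. Recall that $p=(a+b)/\beta\sim\alpha/\beta$.

\emph{The limiting density.} We claim that, uniformly over densities $\varphi$ on $W$ with variation $O(1/A)$,
\begin{equation}
\mathcal L\varphi(w)=\frac{\mathbf 1_Y(w)}{\lambda(p-w)}+o(1/A)\qquad\text{in }L^\infty(W).\tag{17}
\end{equation}
By (16), $\mathcal L\mathbf 1_{[-\eta,\eta]}\le C(s+1/A)$. So close points contribute $o(1/A)$.

Put $u(w)=w$ for fast $w$ and $u(w)=f(w)$ for slow $w$. Let $\tilde\varphi$ be the image under $u$ of the far part of $\varphi$. It has mass $1-O(1/A)$. It has variation $O(1/A)$, because $1/|f'|$ is monotone and bounded on each slow far cell. The far contribution to $\mathcal L\varphi(w)$ is
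\[
\sum_n\frac{\tilde\varphi(u_n)}{|Df^n(u_n)|},
\]
where $u_n$ is the fast point with $r(u_n)=n$ and $f^n(u_n)=w$, if there is one. Each term is $O(A^{-2})$. If $w\notin Y$, only $n=1$ can occur. If $w\in Y$, the $O(\ln A)$ terms with $u_n<2\ln A$ are negligible. For the other terms, (9) and the derivative formula before it give
\[
u_n=n\lambda+\ln(p-w)+O(1/A),\qquad|Df^n(u_n)|=(p-w)(1+O(1/A)).
\]
Hence $\sum\tilde\varphi(u_n)$ is a Riemann sum of mesh $\lambda+O(1/A)$. It equals $1/\lambda+o(1)$, which proves (17).

\emph{Averages.} Let $\varphi\in\mathcal K$. Since $R=O(A)$, (8) and (15) give $\int|\tau-u/\lambda|\,\varphi=O(\ln A)$. Suppose that $\varphi$ has the form on the right of (17), as $\varrho=\mathcal L\varrho$ does. For $w\le0$ we have $p-f(w)=b(p-w)+O(1)$, and the positive slow points have mass $o(1)$. So $u$ is asymptotically distributed on $(0,a)$ with density $1/(\lambda(p-u))$. As $a\sim\beta p$,
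\begin{equation}
\int\tau\varphi\sim\int\frac u\lambda\,\varphi\sim\frac1{\lambda^2}\int_0^a\frac{u\,du}{p-u}\sim\frac{p(\lambda-\beta)}{\lambda^2}.\tag{18}
\end{equation}
Taking $\varphi=\varrho$ determines $T$.

The variable $x$ rises exactly when $w>\ln(\alpha/b)$. During the $\tau$ steps from a far point there is exactly one rise, unless $u\le\ln(\alpha/b)$, and this exception has mass $O(1/A)$. By (15), close points contribute $O(1/A)$ rises on average. Hence $\ell\sim T$.

Next, $|F'|\asymp A$ at fast points, and $|F'|\asymp A|e^w-1|$ at slow far points. At close points $1\le|F'|\le CA/|w|$, by (11) and the bound $w^2D_k\le C$ from the proof of Lemma 3. So $\int\ln|F'|\,\varrho\sim\ln A$, and $\chi\sim(\ln\alpha)/T$.

For the trend, put $h=\alpha^\beta e^\alpha=b^\beta e^{a+b}$ and
\[
H(w)=\frac bh\sum_{0\le t<\tau}e^{w_t},\qquad J(w)=\frac bh\,e^{f(w)}=(be^w)^b\exp(-be^w).
\]
Then $\int_{\mathbb R}J=\Gamma(b)$. At fast points $J\le e^{-cA}$, and at slow points $J$ is the term $t=1$ of $H$. Any other term with $t\ge1$ has $w_t\le0$, unless $w$ is close and $t$ is one of the times counted in (15). Therefore
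\[
|H-J|\le C\big(e^{w-a}+\tau e^{-cA}+s|w|^{-1/2}\mathbf 1_{\rm close}\big).
\]
The interval $Y$ ends at distance at least $cA$ below $a$. So for $\varphi$ of the form (17),
\begin{equation}
\int|H-J|\,\varphi=o(1/A),\qquad\int J\varphi\sim\frac{\Gamma(b)}{\lambda p}.\tag{19}
\end{equation}
For any $\varphi\in\mathcal K$, the first integral is $O(1/A)$. Now $v=hT^{-1}\int H\varrho-\alpha$, and $\lambda pT\sim\alpha^2/\kappa$ by (18). This gives the formula for $v$.

\emph{The limit process.} We perturb the transfer operator by weights, as is done for rare events in [14]. Let $\xi_i=F^i(w(0))$. The density $\varphi_0$ of $\xi_0$ lies in $\mathcal K$. For $\psi_i=e^{-q_iJ}$, with $q_i\ge0$ bounded, we have
\[
\mathbb E\prod_{i<n}\psi_i(\xi_i)=\prod_{i<n}\int\psi_i\varphi_i,\qquad
\varphi_{i+1}=\frac{\mathcal L(\psi_i\varphi_i)}{\int\psi_i\varphi_i}.
\]
Since $J$ is unimodal, $\operatorname{Var}\psi_i\le2$. If $\varphi_i\in\mathcal K$, then $\int\psi_i\varphi_i=1-O(1/A)$, and the normalized product has variation at most $4C_1/A$. By (16) and (17), $\varphi_{i+1}$ lies in $\mathcal K$ and has the form (17), uniformly in $i$. Thus, for $i\ge1$,
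\[
\int\psi_i\varphi_i=1-\frac{\Psi(q_i)+o(1)}{\kappa\lambda p}.
\]
Put $n_\theta=\lfloor\kappa\lambda p\theta\rfloor$ and take $q_i$ constant on finitely many blocks. The resulting Laplace transforms show that $\sum_{i<n_\theta}J(\xi_i)$ converges to $X(\theta)$ in finite-dimensional distributions.

The same argument applies to the weight $\exp(-qu/(\lambda\alpha^2))$, since $u$ is $O(A)$ and has three monotone pieces. With (18), it shows that $\alpha^{-2}\sum_{i<n_\theta}u(\xi_i)/\lambda\to\theta$ in probability.

Taking $q_i=0$ shows that the law of each $\xi_i$ with $i\ge1$ has the form (17). By (19), replacing $J$ by $H$ changes the first sum by $o(1)$ in mean. Replacing $u/\lambda$ by $\tau$ changes the second sum by $O(A\ln A)=o(\alpha^2)$ in mean.

Finally, $[x(t)-x(0)+\alpha t]/h$ increases with $t$. At time $t=\sum_{i<n}\tau(\xi_i)$ it equals $\sum_{i<n}H(\xi_i)$. We may therefore enclose its value at time $\lfloor\alpha^2\theta\rfloor$ between the sums up to $n_{\theta-\delta}$ and $n_{\theta+\delta}$, with probability tending to one. Since $\alpha^3/h\to0$ and $X$ is continuous in probability, letting $\delta\to0$ completes the proof. $\square$

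\medskip
To summarize, the non-stationary chaos observed in [7] occurs for every $0<\beta<1$ and for all $\alpha$ outside a set of finite measure, and periodic windows show that our bound on this set has the right order. For large typical $\alpha$, rises are separated by laminar phases of mean length proportional to $\alpha$. The trend is carried by much rarer steps, of height of order $\alpha^\beta e^\alpha$, which arrive in a Poisson stream on the time scale $\alpha^2$. The constants in Theorem 1 are not computed, so the theorem does not decide whether an individual value simulated in [7] is chaotic.

\begin{thebibliography}{99}
\bibitem{1} R. M. May, Science \textbf{186}, 645 (1974).
\bibitem{2} T.-Y. Li and J. A. Yorke, Amer. Math. Monthly \textbf{82}, 985 (1975).
\bibitem{3} M. V. Jakobson, Commun. Math. Phys. \textbf{81}, 39 (1981).
\bibitem{4} M. Benedicks and L. Carleson, Ann. of Math. \textbf{122}, 1 (1985).
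\bibitem{5} H. Thunberg, SIAM Review \textbf{43}, 3 (2001).
\bibitem{6} H. Takahasi, \emph{Asymptotic likelihood of chaos for smooth families of circle maps}, arXiv:0908.0448.
\bibitem{7} T. Kaizoji, \emph{Non-Stationary Chaos}, arXiv:1007.3638.
\bibitem{8} M. Tsujii, Invent. Math. \textbf{111}, 113 (1993).
\bibitem{9} T. Nowicki and S. van Strien, Invent. Math. \textbf{105}, 123 (1991).
\bibitem{10} N. Chernov and R. Markarian, \emph{Chaotic Billiards} (AMS, Providence, 2006).
\bibitem{11} A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. \textbf{186}, 481 (1973).
\bibitem{12} V. Ara\'ujo, S. Luzzatto and M. Viana, Adv. Math. \textbf{221}, 1428 (2009).
\bibitem{13} E. Liz, Bull. Math. Biol. \textbf{80}, 417 (2018).
\bibitem{14} G. Keller, Dyn. Syst. \textbf{27}, 11 (2012).
\end{thebibliography}

\end{document}
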